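\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\begin{document}
\title{Smooth Limits of Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be the Reeb field of a compact Sasakian manifold, possibly irregular. We prove that every $C^\infty$ limit of Sasakian transverse complex structures for the flow of $\xi$ is transversely Moishezon: its basic Euler class has type $(1,1)$, and the resulting complex cone carries the maximal number of algebraically independent homogeneous functions. Nothing is assumed about the cohomology of the limit. We also show that the property propagates to every member of a holomorphic family, and that the limit need not be transversely K\"ahler.
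\end{abstract}
\maketitle

\section{Introduction}

By an \emph{isometric flow} we mean a compact connected manifold $M$ of dimension $2n+1\ge3$ together with a nowhere vanishing vector field $\xi$ that preserves some Riemannian metric. The closure of the flow is a torus $T$, and the flow is \emph{irregular} if $\dim T>1$. If $\eta$ is an invariant $1$-form with $\eta(\xi)=1$, then $e=[d\eta]\in H^2_B(M,\RR)$ is the \emph{basic Euler class}. A transverse complex structure $J$ is called \emph{Sasakian} if $e$ contains a transverse K\"ahler form. Equivalently, $\xi$ and $J$ are the Reeb field and the transverse complex structure of a Sasakian metric \cite{BG}.

The behavior of this condition under small deformations is understood. El Kacimi Alaoui and Gmira \cite{EKG} proved the stability of transverse K\"ahler metrics. Nozawa \cite{No} showed that the only obstruction to the stability of Sasakian metrics is the $(0,2)$-component of $e$. We consider the opposite direction.

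\begin{ques}\label{question}
Let $J_j$ be Sasakian transverse complex structures on $(M,\xi)$ converging smoothly to $J$. Is $e$ of type $(1,1)$ for $J$? If so, is the cone over $(M,\xi,J)$ algebraic in the bimeromorphic sense?
\end{ques}

In dimension three the limit is again Sasakian. This already fails in dimension five, and in higher dimension the limit need not even be transversely K\"ahler (Section~\ref{sec:examples}). So a bimeromorphic statement is the most one can expect.

When the flow is a free circle action, Question~\ref{question} concerns limits of polarized projective manifolds. Hironaka \cite{Hi} showed that a limit of projective manifolds can be non-K\"ahler. For holomorphic families over a disc, Popovici \cite{Po} proved that the limit is Moishezon if $h^{0,1}$ is constant or if the limit has a strongly Gauduchon metric. Barlet \cite{Ba} and Rao--Tsai \cite{RT} extended this to Moishezon fibers. The extra hypotheses were recently removed by Li \cite{Li} and by Rao; see the account in \cite{LS}.

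These theorems do not apply to an irregular flow, which has no Hausdorff leaf space. The usual remedy is to replace $\xi$ by a nearby rational vector in the Lie algebra of $T$. That requires an invariant CR structure inducing $J$, and the existence of such a structure is the first half of Question~\ref{question}. To our knowledge neither half has been answered for irregular flows. Our main result answers both.

\begin{theo}[cf. Theorem~\ref{main}]\label{intro-main}
Let $(M,\xi)$ be an isometric flow of dimension $2n+1$, and let $J$ be a $C^\infty$ limit of Sasakian transverse complex structures. Then:
\begin{enumerate}
\item the Euler class has a basic representative of type $(1,1)$ for $J$, which defines a complex structure on the cone $C=M\times\RR$;
\item for a suitable representative, $C$ carries $n+1$ algebraically independent homogeneous holomorphic functions;
\item for every circle in $T$ whose direction is close enough to $\xi$, the quotient $C/\CC^*$ is a compact Moishezon orbifold, and its tautological line bundle is big.
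\end{enumerate}
\end{theo}

We call $J$ \emph{transversely Moishezon} if these conclusions hold. The sequence in Theorem~\ref{intro-main} is arbitrary and need not lie on a holomorphic curve. For holomorphic families we obtain a global statement.

\begin{theo}[cf. Theorem~\ref{disc}]\label{intro-disc}
Let $(J_t)_{t\in\Delta}$ be a holomorphic family of transverse complex structures on $(M,\xi)$ over the unit disc. Suppose that the Sasakian parameters have an accumulation point in $\Delta$, or that one member is Sasakian and satisfies $H^{0,2}_B=0$. Then every $J_t$ is transversely Moishezon.
\end{theo}

The flow is fixed in both theorems, and the polarization is the Euler class. We prove nothing about limits in which the flow varies, or about other transverse K\"ahler classes.

Here is an outline of the proof. We place the $J_j$ in a Kuranishi family and form the finite-dimensional analytic space $Z$ of invariant CR structures over it. On a component of $Z$ containing a Sasakian point, semicontinuity provides many CR functions at every point. The task is to show that this component does not escape to infinity over $J$. If it did, curve selection would give a disc of CR structures with a pole of finite order at the center. The structures on this disc need not be Sasakian, but their CR functions force a transverse Gauduchon degree to be nonnegative. A lemma of Li and Rao then bounds the degree. This bounds the CR structures after a twist by closed basic $1$-forms, and such twists preserve the component. Controlling limits through Gauduchon masses is an idea of Popovici \cite{Po}, and its combination with a pole of finite order is taken from \cite{Li}.

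\section{Preliminaries on flows and cones}

We fix an isometric flow $(M,\xi)$, a $T$-invariant metric, and an invariant form $\eta$ with $\eta(\xi)=1$. We identify $Q=TM/\RR\xi$ with $\ker\eta$. Characters of $T$ are viewed as linear forms $m$ on its Lie algebra. Since the flow is dense in $T$, a character is determined by the number $m(\xi)$. We use $d^c=i(\dbar-\partial)$.

\subsection{Basic forms}
A section of a tensor bundle of $Q$ is \emph{basic} if it is $T$-invariant, or equivalently if it is locally pulled back from the leaf space. The same definition applies to currents. A \emph{transverse complex structure} is a basic endomorphism $J$ of $Q$ that induces complex structures on the local leaf spaces.

Let $D$ be $d$ or $\dbar$ on basic forms, in the second case possibly with values in $Q^{1,0}$. Using $\ker\eta$, extend $D$ to an invariant first-order operator on all sections. Then
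\[
 DD^*+D^*D-\cL_\xi^2
\]
is elliptic on $M$, and its last term vanishes on basic sections. Hence elliptic estimates, Green operators and the Hodge decomposition are available for basic forms and currents; see also \cite{EK}. We use this throughout. We write $W^k$ for Sobolev spaces of basic sections, and we fix $k\ge n+5$.

\subsection{Connections and homogeneous functions}
For a real basic $1$-form $\alpha$, we call $\eta_\alpha=\eta+\alpha$ a \emph{connection}. It is \emph{integrable} for $J$ if $d\eta_\alpha$ has type $(1,1)$, and \emph{positive} if $d\eta_\alpha$ is moreover positive. Thus $J$ is Sasakian exactly when it has a positive connection.

An integrable connection makes $C=M\times\RR_\tau$ a complex manifold of dimension $n+1$. Its $(1,0)$-forms are spanned by the transverse $(1,0)$-forms and by $d\tau+i\eta_\alpha$. In particular $d^c\tau=\eta_\alpha$, and $T\times\RR$ acts holomorphically.

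Let $m$ be a character and put $\mu=m(\xi)$. The holomorphic functions on $C$ of weight $m$ are the functions $F=e^{\mu\tau}f$, where $f\in C^\infty(M)$ satisfies
\begin{equation}\label{CR}
 \xi f=i\mu f,\qquad (df-i\mu f\eta_\alpha)^{0,1}=0.
\end{equation}
We call them \emph{homogeneous}. The system \eqref{CR} is elliptic, so they form a finite-dimensional space $R_m(J,\alpha)$.

For a complex basic function $g$, the \emph{gauge transformation}
\[
 \alpha\longmapsto\alpha+d\re g+d^c\operatorname{Im}g
\]
adds $\dbar g$ to $\alpha^{0,1}$. It preserves integrability, and $f\mapsto e^{i\mu g}f$ identifies the corresponding spaces $R_m$.

The next lemma is a transverse form of Gauduchon's theorem \cite{Ga}; compare \cite{BH}.

\begin{lemm}\label{degree}
For every $J$ there is a positive basic $(n-1,n-1)$-form $\Gamma$ such that
\begin{equation}\label{gauduchon}
 \int_M dd^cu\wedge\Gamma\wedge\eta=0
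\end{equation}
for all basic distributions $u$. In a smooth family of structures, $\Gamma$ can be chosen to vary smoothly.

If $\eta_\alpha$ is integrable and $0\ne e^{\mu\tau}f\in R_m(J,\alpha)$, then
\[
 \Theta=\mu\,d\eta_\alpha+dd^c\log|f|
\]
is a positive basic current, and
\begin{equation}\label{mass}
 \int_M\Theta\wedge\Gamma\wedge\eta=\mu\int_Md\eta_\alpha\wedge\Gamma\wedge\eta.
\end{equation}
\end{lemm}

\begin{proof}
Choose a positive basic $(1,1)$-form $\omega$ and orient $M$ by $\omega^n\wedge\eta$. Extend $J$ to $TM$ by $J\xi=0$. On arbitrary functions put
\[
 \Lambda u=\frac{d(-du\circ J)\wedge\omega^{n-1}\wedge\eta}{\omega^n\wedge\eta}+\xi^2u.
\]
This is a real, invariant, elliptic operator of order two with $\Lambda1=0$. As in \cite{Ga}, the maximum principle shows that the kernel of its adjoint with respect to $\omega^n\wedge\eta$ is spanned by a positive function $h$. Normalize $h$ to have integral one. By uniqueness it is $T$-invariant, and it varies smoothly with parameters because the kernel has constant dimension. The form $\Gamma=h\,\omega^{n-1}$ satisfies \eqref{gauduchon}.

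The pull-back of $\Theta$ to $C$ is $dd^c\log|e^{\mu\tau}f|$, which is positive. The function $\log|f|$ is basic and integrable, so \eqref{mass} follows from \eqref{gauduchon}.
\end{proof}

\subsection{Rational quotients}
Let $\eta_\alpha$ be integrable, and denote the complex structure of $C$ by $I$. Let $\xi'$ generate a circle in $T$ with period $2\pi$, and suppose that its direction is so close to $\xi$ that $\eta_\alpha(\xi')>0$. The fields $\xi'$ and $-I\xi'$ generate a holomorphic $\CC^*$-action on $C$. It is proper with finite stabilizers, because $d\tau(-I\xi')=\eta_\alpha(\xi')>0$. The quotient $X'=C/\CC^*$ is a compact complex orbifold of dimension $n$. Its tautological orbifold line bundle $L$ satisfies
\begin{equation}\label{sections}
 H^0(X',L^j)=\bigoplus_{m(\xi')=j}R_m(J,\alpha).
\end{equation}

Given characters $m_0,\dots,m_n$ with $m_i(\xi)>0$, put
\begin{equation}\label{partition}
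 p(m)=\#\Bigl\{(k_0,\dots,k_n)\in\NN^{n+1}:\ \sum k_im_i=m\Bigr\}.
\end{equation}

\begin{lemm}\label{growth}
Let $\eta_\alpha$ be an integrable connection for $J$.
\begin{enumerate}
\item If $\eta_\alpha$ is positive, there are characters $m_0,\dots,m_n$ with $m_i(\xi)>0$ such that $\dim R_m(J,\alpha)\ge p(m)$ for all $m$.
\item If this inequality holds for some such characters, then $J$ is transversely Moishezon.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The form $\eta_\alpha/\eta_\alpha(\xi')$ is a positive connection for $\xi'$. So $L$ is positive, and it is ample by Baily's theorem \cite{Bai}. Its section ring has transcendence degree $n+1$. By \eqref{sections} we can therefore choose algebraically independent homogeneous functions $F_0,\dots,F_n$, say of weights $m_0,\dots,m_n$.

Formula \eqref{mass} gives $m_i(\xi)\ge0$. If $m_i(\xi)=0$, then $F_i$ is basic, hence constant by the maximum principle. This is excluded, so $m_i(\xi)>0$. The monomials in the $F_i$ give the inequality.

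(2) Take $\xi'$ so close in direction to $\xi$ that all the integers $m_i(\xi')$ are positive. By \eqref{sections},
\[
 h^0(X',L^j)\ge\#\Bigl\{(k_i):\sum k_i\,m_i(\xi')=j\Bigr\}\ge c\,j^n
\]
for some $c>0$ and all sufficiently divisible $j$. Thus $L$ is big, $X'$ is Moishezon, and the section ring has transcendence degree $n+1$ \cite[\S8]{Ue}. By \eqref{sections}, a transcendence basis can be chosen among the homogeneous functions.
\end{proof}

\section{Families of transverse complex structures}

\subsection{Holomorphic families}
Structures near a given $J_0$ are described by basic Beltrami forms $\varphi$, of type $(0,1)$ with values in $Q^{1,0}$. The structure attached to $\varphi$ has antiholomorphic bundle $\{v+\varphi(v):v\in Q^{0,1}\}$. It is integrable if and only if $\dbar\varphi+\frac12[\varphi,\varphi]=0$.

\begin{defi}
A family $(J_s)_{s\in S}$ over a reduced complex space is \emph{holomorphic} if it is continuous in the $C^\infty$ topology and its Beltrami forms are locally holomorphic functions of $s$ with values in $W^k$.
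\end{defi}

By Cauchy's formula, such a family is jointly smooth along any holomorphic disc in $S$.

We need the invariant version of Kuranishi's theorem \cite{Ku}; see \cite{EKN} for versal families of foliations. We recall the argument, since we apply it to a sequence rather than to a family.

\begin{prop}\label{kuranishi}
For every $J$ there is a holomorphic family $(J_s)_{s\in S}$ with $J_0=J$ and the following property. If $J_j\to J$ smoothly, then for large $j$ there are points $s_j\to0$ of $S$ and diffeomorphisms $\Phi_j$ commuting with $T$ such that $\Phi_j^*J_j=J_{s_j}$.
\end{prop}

\begin{proof}
Let $G$ be the Green operator. For a small harmonic Beltrami form $s$, the inverse function theorem in $W^k$ gives a unique small solution of
\begin{equation}\label{kur}
 \varphi+\tfrac12\dbar^*G[\varphi,\varphi]=s.
\end{equation}
This solution $\varphi(s)$ is holomorphic in $s$. It satisfies the elliptic equation $\Box\varphi+\frac12\dbar^*[\varphi,\varphi]=0$, so it is smooth and depends continuously on $s$ in $C^\infty$. Let $S$ be the analytic set on which $\varphi(s)$ is integrable. By the Hodge decomposition, a small integrable $\varphi$ with $\dbar^*\varphi=0$ solves \eqref{kur}, with $s$ its harmonic part. It therefore belongs to the family.

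It remains to achieve $\dbar^*\varphi=0$. For a small invariant section $\zeta$ of $\ker\eta$, the diffeomorphism $\Phi_\zeta(x)=\exp_x\zeta(x)$ commutes with $T$. Let $\psi*\zeta$ be the Beltrami form of the pull-back by $\Phi_\zeta$ of the structure with Beltrami form $\psi$. The map
\[
 W^{k+2}\times W^{k+1}\longrightarrow W^{k-1},\qquad(\psi,\zeta)\longmapsto\dbar^*(\psi*\zeta),
\]
is $C^1$ near the origin. Its derivative in $\zeta$ at the origin is $\dbar^*\dbar\zeta^{1,0}$, up to sign. This is an isomorphism from $(\ker\dbar)^\perp$ onto $\im\dbar^*$. The implicit function theorem gives $\zeta(\psi)$, tending to zero with $\psi$, such that $\dbar^*(\psi*\zeta(\psi))=0$. Together with $\cL_\xi^2\zeta=0$, this is a quasilinear elliptic equation for $\zeta$. Hence $\zeta(\psi)$ is smooth when $\psi$ is. Apply this to the Beltrami forms of the $J_j$.
\end{proof}

A diffeomorphism commuting with $T$ takes connections to connections, so it preserves the Sasakian property.

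\subsection{The space of integrable connections}
Let $(J_s)_{s\in S}$ be a holomorphic family and let $0\in S$. We shrink $S$ about $0$ as needed. We identify $(0,q)$-forms for $J_s$ with $(0,q)$-forms for $J_0$ through $v\mapsto v+\varphi(s)v$. The operators $\dbar_s$ then act on fixed spaces and depend holomorphically on $s$.

For a basic $1$-form $\alpha$, let $\alpha_s$ be its $(0,1)$-part for $J_s$ under this identification. Let $\rho_s$ be the $(0,2)$-part of $d\eta$. Both are holomorphic in $s$. A real form $\alpha$ is determined by $\beta=\alpha_s$, and $\eta_\alpha$ is integrable for $J_s$ if and only if
\begin{equation}\label{integrable}
 \dbar_s\beta+\rho_s=0.
\end{equation}

Adjoints are taken with respect to fixed invariant metrics. For small $s$, the operator $\dbar_0^*\dbar_s$ is invertible on basic functions of mean zero. Put
\[
 \Pi_s\beta=\beta-\dbar_s(\dbar_0^*\dbar_s)^{-1}\dbar_0^*\beta.
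\]
This is the unique form that is gauge equivalent to $\beta$ and killed by $\dbar_0^*$. Define
\[
 Z=\{(s,\beta):\ \dbar_s\beta+\rho_s=0,\ \dbar_0^*\beta=0\}.
\]
These equations are elliptic, so their solutions in $W^k$ are smooth. Write $R_m(z)$ for the space of homogeneous functions attached to $z\in Z$. Let $Z^+\subset Z$ be the set of points that are gauge equivalent to a positive connection.

Let $\cH$ be the space of harmonic basic $(0,1)$-forms for $J_0$, and let $\cK$ be the space of real harmonic basic $1$-forms.

\begin{lemm}\label{Z}
The following statements hold.
\begin{enumerate}
\item The points of $Z$ have the form $\beta=\beta^\circ(s)+B(s)x$ with $x\in\cH$, where $\beta^\circ$ and the linear maps $B$ are holomorphic in $s$ and $B(0)x=x$. In the coordinates $(s,x)$, the set $Z$ is cut out by holomorphic equations that are affine in $x$. It is the affine part of an analytic subset $\widehat Z\subset S\times\PP(\cH\oplus\CC)$.
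\item The sets $\{z\in Z:\dim R_m(z)\ge r\}$ are closed analytic.
\item The set $Z^+$ is open in $Z$.
\item For $\kappa\in\cK$, the map $(s,\beta)\mapsto(s,\beta+\Pi_s\kappa_s)$ preserves every irreducible component of $Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We have $\ker\dbar_0^*=\cH\oplus\im\dbar_0^*$. Let $P$ be the orthogonal projection of $(0,2)$-forms onto $\im\dbar_0$. The map $P\dbar_s:\im\dbar_0^*\to\im\dbar_0$ is an isomorphism from $W^k$ to $W^{k-1}$ at $s=0$, and hence for small $s$. So $P(\dbar_s\beta+\rho_s)=0$ has a unique solution in $\ker\dbar_0^*$ with prescribed harmonic part $x$. This solution has the stated form.

Substitute it in \eqref{integrable} and apply all continuous linear functionals. This gives holomorphic equations that are affine in $x$. Their homogenizations define $\widehat Z$.

(2) On functions of weight $m$, the second equation in \eqref{CR} defines an operator $D_z$ depending holomorphically on $z$. It has finite-dimensional kernel and closed range. Near a point $z_0$, solve the component of $D_zf=0$ that lies in the range of $D_{z_0}$, as in (1). This identifies $\ker D_z$ with the kernel of a holomorphic family of linear maps defined on the finite-dimensional space $\ker D_{z_0}$. The condition on its dimension is the vanishing of minors.

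(3) Suppose that $\beta+\dbar_sg$ defines a positive connection. For $(s',\beta')\in Z$ near $(s,\beta)$, the connection defined by $\beta'+\dbar_{s'}g$ is integrable and $C^1$-close to it. It is therefore positive.

(4) Since $\kappa$ is closed, $\dbar_s\kappa_s=0$. The formula thus defines a continuous action of the vector group $\cK$ on $Z$ by biholomorphisms. A connected group preserves each connected component of the regular locus, and hence each irreducible component.
\end{proof}

\section{Proof of the main theorem}

\subsection{Auxiliary lemmas}

The first lemma is due to Li \cite[Lemma~4.1]{Li} and Rao. The short proof below follows \cite[proof of Lemma~1.3]{LS}.

\begin{lemm}\label{pole}
Let $a$ and $b$ be smooth functions near $0\in\CC$, with $a$ real, and let $\ell\ge1$. If
\[
 \delta(t)=a(t)+2\re\bigl(t^{-\ell}b(t)\bigr)
\]
is nonnegative for small $t\ne0$, then it is bounded near $0$.
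\end{lemm}

\begin{proof}
Expand $b$ to order $\ell-1$. On $|t|=r$ we get $\delta=q_r+O(1)$, where $q_r$ is the real part of a combination of the monomials $t^{\nu-\ell}\bar t^{\nu'}$ with $\nu+\nu'<\ell$. Their frequencies lie between $1-2\ell$ and $-1$. So $q_r$ is a trigonometric polynomial of bounded degree and mean zero. It is bounded below uniformly in $r$, so its $L^1$ norm is bounded. Norms on polynomials of bounded degree are equivalent, so its supremum is bounded too.
\end{proof}

The next lemma turns a bound on the degree into a bound on the connection. We keep the notation of Lemma~\ref{Z}.

\begin{lemm}\label{compact}
Let $t\mapsto s(t)$ be a holomorphic disc in $S$ with $s(0)=0$, and let $\Gamma_t$ be a smooth family of forms as in Lemma~\ref{degree} for $J_{s(t)}$. For $t\ne0$, let $z_t=(s(t),\beta_t)\in Z$, with associated connection $\eta+\alpha^t$. Assume that:
\begin{enumerate}
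\item $R_m(z_t)\ne0$ for a fixed character $m$ with $\mu=m(\xi)>0$;
\item the integrals $\int_Md(\eta+\alpha^t)\wedge\Gamma_t\wedge\eta$ are bounded as $t\to0$.
\end{enumerate}
Then there are $\kappa^t\in\cK$ such that the forms
\[
 \beta_t'=\beta_t-\Pi_{s(t)}\kappa^t_{s(t)}
\]
have bounded coordinates $x'_t\in\cH$ as $t\to0$.
\end{lemm}

\begin{proof}
Abbreviate $\dbar_{s(t)}$ to $\dbar_t$. Choose $0\ne e^{\mu\tau}f_t\in R_m(z_t)$ and put
\[
 u_t=\mu^{-1}\log|f_t|,\qquad\widetilde\alpha^t=\alpha^t+d^c_tu_t.
\]
By Lemma~\ref{degree}, $d\eta+d\widetilde\alpha^t$ is a positive current of bounded mass. The coefficients of $d\widetilde\alpha^t$ are therefore measures of bounded total variation, and they are bounded in $W^{-n-1}$.

The basic Hodge decomposition for $d$ gives
\[
 \widetilde\alpha^t=\kappa^t+dw_t+\sigma^t,\qquad\sigma^t=d^*G\,d\widetilde\alpha^t,
\]
where $\kappa^t\in\cK$ and $w_t$ is a basic distribution. The currents $\sigma^t$ are bounded in $W^{-n}$. The $(0,1)$-part of $d_t^cu_t$ is $i\dbar_tu_t$, and $\Pi_{s(t)}$ changes a form by a $\dbar_t$-exact one. Taking $(0,1)$-parts, we find
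\begin{equation}\label{decomposition}
 \beta'_t=\sigma^t_{s(t)}+\dbar_tg_t
\end{equation}
for some basic distribution $g_t$.

We now pair with forms that annihilate the last term. For $\chi\in\cH$, put
\[
 \chi_t=\chi-\dbar_t(\dbar_t^*\dbar_t)^{-1}\dbar_t^*\chi.
\]
The operator $\dbar_t^*\dbar_t$ is uniformly invertible on basic functions of mean zero, and $\dbar_0^*\chi=0$. Hence $\chi_t\to\chi$ in $C^\infty$, and $\dbar_t^*\chi_t=0$. By \eqref{decomposition},
\[
 \langle\beta'_t,\chi_t\rangle=\langle\sigma^t_{s(t)},\chi_t\rangle=O(1).
\]
On the other hand, Lemma~\ref{Z}(1) gives
\[
 \langle\beta'_t,\chi_t\rangle=\langle x'_t,\chi\rangle+o(|x'_t|)+O(1).
\]
Letting $\chi$ run through a basis of $\cH$, we conclude that $x'_t$ is bounded.
\end{proof}

\subsection{Components do not escape to infinity}

\begin{prop}\label{proper}
Let $Z_1$ be an irreducible component of $Z$ whose image in $S$ has $0$ in its closure. Suppose that there is a character $m$ with $m(\xi)>0$ such that $R_m(z)\ne0$ for all $z\in Z_1$. Then $Z_1$ contains a point over $0$.
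\end{prop}

\begin{proof}
The closure $\widehat Z_1$ of $Z_1$ in $S\times\PP(\cH\oplus\CC)$ is an irreducible component of $\widehat Z$. It is proper over $S$, so it contains a point over $0$. If that point lies in the affine part, we are done.

Otherwise, choose a holomorphic disc in $\widehat Z_1$ centered at that point and meeting the hyperplane at infinity only at its center. This gives points
\[
 z_t=(s(t),x(t))\in Z_1\qquad(t\ne0),
\]
where $s$ is holomorphic, $s(0)=0$, and $t^\ell x(t)$ is holomorphic for some $\ell\ge1$.

Let $\beta_t$ be the form attached to $z_t$. By Lemma~\ref{Z}(1), $t^\ell\beta_t$ extends holomorphically across $0$ with values in $W^k$. Let $v_t$ be the complex basic $1$-form of type $(0,1)$ for $J_{s(t)}$ that corresponds to $t^\ell\beta_t$. It is a smooth function of $t$ with values in $W^k$, including at $t=0$. The connection of $z_t$ is $\eta+\alpha^t$, where
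\[
 \alpha^t=t^{-\ell}v_t+\overline{t^{-\ell}v_t}.
\]

Choose a smooth family $\Gamma_t$ by Lemma~\ref{degree}. For $t\ne0$,
\[
 \delta(t):=\int_Md(\eta+\alpha^t)\wedge\Gamma_t\wedge\eta=a(t)+2\re\bigl(t^{-\ell}b(t)\bigr),
\]
where
\[
 a(t)=\int_Md\eta\wedge\Gamma_t\wedge\eta,\qquad b(t)=\int_Mdv_t\wedge\Gamma_t\wedge\eta
\]
are smooth at $0$. Since $R_m(z_t)\ne0$ and $m(\xi)>0$, formula \eqref{mass} shows that $\delta(t)\ge0$ for every $t\ne0$. By Lemma~\ref{pole}, $\delta$ is bounded.

Lemma~\ref{compact} now provides twisted points $(s(t),x'_t)$ with $x'_t$ bounded. They belong to $Z_1$ by Lemma~\ref{Z}(4). As $Z_1$ is closed in $S\times\cH$, a subsequential limit is a point of $Z_1$ over $0$.
\end{proof}

\begin{lemm}\label{generic}
Let $Z_1$ be an irreducible component of $Z$ that meets $Z^+$. Then there are characters $m_0,\dots,m_n$ with $m_i(\xi)>0$ such that
\begin{equation}\label{lower}
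 \dim R_m(z)\ge p(m)\qquad\text{for all $m$ and all $z\in Z_1$}.
\end{equation}
\end{lemm}

\begin{proof}
By Lemma~\ref{Z}(2), the function $\dim R_m$ takes its minimum on $Z_1$ outside a proper analytic subset. There are countably many characters, and $Z_1\cap Z^+$ is nonempty and open in $Z_1$. By Baire's theorem it contains a point $z^*$ at which all these minima are attained. Apply Lemma~\ref{growth}(1) to a positive connection in the gauge class of $z^*$.
\end{proof}

\begin{theo}\label{main}
Every $C^\infty$ limit $J$ of Sasakian transverse complex structures on $(M,\xi)$ is transversely Moishezon.
\end{theo}

\begin{proof}
By Proposition~\ref{kuranishi}, there is a holomorphic family with $J_0=J$ and with Sasakian members $J_{s_j}$, where $s_j\to0$. Applying $\Pi_{s_j}$ to a positive connection for $J_{s_j}$ gives a point $z_j\in Z^+$ over $s_j$.

Since $\widehat Z\to S$ is proper, only finitely many components of $Z$ meet the preimage of a compact neighborhood of $0$. One of them, say $Z_1$, contains $z_j$ for infinitely many $j$. By Lemma~\ref{generic}, the estimate \eqref{lower} holds on $Z_1$. In particular $R_{m_0}(z)\ne0$ for all $z\in Z_1$.

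Proposition~\ref{proper} gives a point of $Z_1$ over $0$. This is an integrable connection for $J$ that satisfies \eqref{lower}. Lemma~\ref{growth}(2) finishes the proof.
\end{proof}

\section{Families over a disc and examples}\label{sec:examples}

\begin{theo}\label{disc}
Let $(J_t)_{t\in\Delta}$ be a holomorphic family. Assume one of the following:
\begin{enumerate}
\item the Sasakian parameters have an accumulation point in $\Delta$;
\item some $J_{t_1}$ is Sasakian and satisfies $H^{0,2}_B(M,J_{t_1})=0$.
\end{enumerate}
Then every $J_t$ is transversely Moishezon.
\end{theo}

\begin{proof}
Condition (2) implies condition (1). This is a case of Nozawa's stability theorem \cite{No}, and it can also be seen from Lemma~\ref{Z}. Center the construction at $t_1$ and relabel that point as $0$. For $\beta=\beta^\circ(s)+B(s)x$, the form $r=\dbar_s\beta+\rho_s$ satisfies $Pr=0$ and $\dbar_sr=0$. The operator $(P,\dbar_0)$ is injective with closed range when $H^{0,2}_B=0$, and this persists for small $s$. Hence $r=0$ and $Z=S\times\cH$. Since $Z^+$ is open, all nearby structures are Sasakian.

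Assume (1). Around any $t_0\in\Delta$, construct $Z$ over a small disc $V$, and put $V^*=V\setminus\{t_0\}$. After shrinking $V$, the affine system defining $Z$ and its linear part have constant ranks over $V^*$. Thus $Z|_{V^*}$ is either empty or an affine bundle. In the second case its closure in $Z$ is an irreducible component, which we denote by $Z(t_0)$.

Let $t_1$ be an accumulation point of Sasakian parameters. Then $Z(t_1)$ exists and meets $Z^+$. Lemma~\ref{generic} gives a function $p$ as in \eqref{partition} for which \eqref{lower} holds on $Z(t_1)$. We keep this $p$ fixed.

Let $\Omega$ be the set of points $t_0$ with the following property: for all $t\ne t_0$ near $t_0$, the structure $J_t$ has an integrable connection, and each of its integrable connections satisfies $\dim R_m\ge p(m)$ for all $m$. The set $\Omega$ is open and contains $t_1$.

If $t_0$ lies in the closure of $\Omega$, then $Z(t_0)$ exists, and \eqref{lower} holds on a nonempty open subset of it. By irreducibility and Lemma~\ref{Z}(2), it holds on all of $Z(t_0)$. So $t_0\in\Omega$. We conclude that $\Omega=\Delta$, and that \eqref{lower} holds on $Z(t_0)$ for every $t_0$.

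By Proposition~\ref{proper}, $Z(t_0)$ has a point over $t_0$. Lemma~\ref{growth}(2) shows that $J_{t_0}$ is transversely Moishezon.
\end{proof}

We end with two examples showing that the conclusion cannot be improved to ``Sasakian'' or to ``transversely K\"ahler''.

\begin{exam}
Let $X_t\cong\PP^1\times\PP^1$ degenerate to the Hirzebruch surface $X_0=\mathbb F_2$. Trivialize the family and its canonical bundle smoothly, and let $M^5$ be the unit circle bundle of the canonical bundle. The transverse structures $J_t$ converge smoothly to $J_0$, and they are Sasakian for $t\ne0$. The Euler class has degree zero on the $(-2)$-curve of $X_0$, so $J_0$ is not Sasakian.
\end{exam}

\begin{exam}
By \cite{Li2}, there is a smooth family of compact fourfolds with $K_{X_t}$ ample for $t\ne0$ and $X_0$ non-K\"ahler. Put $E_t=K_{X_t}^{-1}\oplus K_{X_t}^{-1}$. On the complement of the zero section, consider the holomorphic flow
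\[
 w\cdot(v_1,v_2)=(e^wv_1,e^{\sqrt2\,w}v_2).
\]
The quotient by $w\in\RR$ is a compact manifold $M^{11}$. On it, $w\in i\RR$ induces an irregular isometric flow $\xi$ with a transverse complex structure $J_t$. A smooth trivialization of the family and of its canonical bundle makes $(M,\xi)$ independent of $t$, and then $J_t\to J_0$ smoothly.

For $t\ne0$, a positively curved metric on $K_{X_t}$ realizes $M$ as the strongly pseudoconvex unit sphere bundle of $E_t$. The field $\xi$ preserves its CR structure and is positively transverse to it. So $J_t$ is Sasakian.

On the invariant submanifold $\{v_2=0\}$, the flow is a free circle action with quotient $X_t$. A transverse K\"ahler form for $J_0$ would therefore descend to a K\"ahler form on $X_0$. Hence $J_0$ is not transversely K\"ahler, although it is transversely Moishezon by Theorem~\ref{main}.
\end{exam}

\begin{thebibliography}{99}

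\bibitem{Bai} W.~L. Baily, \emph{On the imbedding of $V$-manifolds in projective space}, Amer. J. Math. \textbf{79} (1957), 403--430.

\bibitem{BH} D.~Baraglia and P.~Hekmati, \emph{A foliated Hitchin--Kobayashi correspondence}, Adv. Math. \textbf{408} (2022).

\bibitem{Ba} D.~Barlet, \emph{Two semi-continuity results for the algebraic dimension of compact complex manifolds}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 39--54.

\bibitem{BG} C.~P. Boyer and K.~Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{EK} A.~El Kacimi Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. \textbf{73} (1990), 57--106.

\bibitem{EKG} A.~El Kacimi Alaoui and B.~Gmira, \emph{Stabilit\'e du caract\`ere k\"ahl\'erien transverse}, Israel J. Math. \textbf{101} (1997), 323--347.

\bibitem{EKN} A.~El Kacimi Alaoui and M.~Nicolau, \emph{D\'eformations des feuilletages transversalement holomorphes \`a type diff\'erentiable fixe}, Publ. Mat. \textbf{33} (1989), 485--500.

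\bibitem{Ga} P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris \textbf{285} (1977), 387--390.

\bibitem{Hi} H.~Hironaka, \emph{An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures}, Ann. of Math. \textbf{75} (1962), 190--208.

\bibitem{Ku} M.~Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 142--154.

\bibitem{Li} M.-L. Li, \emph{Holomorphic limits of K\"ahler manifolds}, arXiv:2409.19957v4.

\bibitem{Li2} M.-L. Li, \emph{Smooth limits of stable manifolds}, arXiv:2610.23457.

\bibitem{LS} K.~Liu and Y.~Shen, \emph{Families of compact complex manifolds with a K\"ahler fibre}, arXiv:2612.03350.

\bibitem{No} H.~Nozawa, \emph{Deformation of Sasakian metrics}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2737--2771.

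\bibitem{Po} D.~Popovici, \emph{Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics}, Invent. Math. \textbf{194} (2013), 515--534.

\bibitem{RT} S.~Rao and I-H. Tsai, \emph{Deformation limit and bimeromorphic embedding of Moishezon manifolds}, Commun. Contemp. Math. \textbf{23} (2021); arXiv:1901.10627.

\bibitem{Ue} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\end{thebibliography}
\end{document}
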